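# Longest near-palindromes in a stream: optimal space and square-root update time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-near-palindrome is a string within Hamming distance $d$ of its reverse. Grigorescu, Sadeqi Azer and Zhou $(1+\varepsilon)$-approximate the longest one in a stream of length $n$ using $O(d\varepsilon^{-2}\log^7 n)$ bits and $O(d\varepsilon^{-2}\log^6 n)$ time per symbol. We use $O((d+1)\varepsilon^{-1}\log^2 n)$ bits and $O(\sqrt{d\log (d+1)}+\operatorname{polylog} n)$ worst-case time per symbol, independent of $\varepsilon$. We also prove a matching space lower bound, which holds even for binary strings when $(d+1)/\varepsilon\le n^{1-\Omega(1)}$. The lower bound is new even for ordinary palindromes.

## 1. Introduction

A string $S[1..n]$ over $\{0,\dots,\sigma-1\}$, with $2\le\sigma\le n^{O(1)}$, arrives one symbol at a time. The parameters $n$, $0\le d<n$ and $0<\varepsilon\le1$ are known. Put

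$$H(i,j)=\bigl|\{x\in[i,j]: S[x]\ne S[i+j-x]\}\bigr|,$$

with $H(i,j)=0$ for $i>j$. The interval $[i,j]$ is a *near-palindrome* if $H(i,j)\le d$. Removing both endpoints preserves this property. Let $L_t$ be the length of a longest near-palindrome inside $[1,t]$.

### Previous results

Grigorescu, Sadeqi Azer and Zhou [GSZ] find a near-palindrome of length at least $L_n/(1+\varepsilon)$ with probability $1-1/n$, within the bounds quoted in the abstract. They also state lower bounds of $\Omega(d\log n)$ bits for this problem and $\Omega(dn/E)$ bits for additive error $E$.

For $d=0$, Gawrychowski, Merkurev, Shur and Uznański [GMSU], improving on [BEMS], use $O(\varepsilon^{-1}\log(\varepsilon n)\log n)$ bits and constant time per symbol. Their lower bound is $\Omega(M\log\min\{\sigma,M\})$ with $M=\varepsilon^{-1}\log n$. For binary strings and constant $\varepsilon$, this leaves a gap between $\log n$ and $\log^2 n$.

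Clifford, Kociumaka and Porat [CKP] later gave $O(d\log n)$-bit mismatch sketches. Bathie, Kociumaka and Starikovskaya [BKS] used them to recognise near-palindromic *prefixes* in $O(d\log^3n)$ time per symbol. Substituting these sketches for the fingerprints of [GMSU] already improves [GSZ]. I have not seen that combination in print, but I treat it as known and as the baseline to beat.

The table assumes $d\ge2$ and $d/\varepsilon\le n^{1-\Omega(1)}$.

| | Space (bits) | Time per symbol | Space lower bound |
|---|---|---|---|
| [GSZ] | $O(d\varepsilon^{-2}\log^7n)$ | $O(d\varepsilon^{-2}\log^6n)$ | $\Omega(d\log n)$ |
| [GMSU] with [CKP] | $O(d\varepsilon^{-1}\log^2n)$ | $O(d\log^3n)$ | |
| This paper | $O(d\varepsilon^{-1}\log^2n)$ | $O(\sqrt{d\log d}+\operatorname{polylog}n)$ | $\Omega(d\varepsilon^{-1}\log^2n)$ |

### New results

Define

$$\rho=\frac{\varepsilon n}{d+1},\qquad \tau=\begin{cases}\sqrt{d\log d}+\log^3n&\text{if } d\ge\log^5n,\\ (d+1)\log^3n&\text{otherwise.}\end{cases}$$

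**Theorem 1.** There is a one-pass algorithm that, after each symbol $S[t]$, outputs the endpoints of a near-palindrome of length at least $L_t/(1+\varepsilon)$. It uses $O(\tau)$ worst-case time per symbol and

$$O\Bigl(\frac{d+1}{\varepsilon}\,\log(1+\rho)\,\log n\Bigr)$$

bits. On request, it lists the mismatches of its answer in $O((d+1)\log^3n)$ time. All outputs are correct with probability $1-n^{-\gamma}$, for any chosen constant $\gamma$.

**Theorem 2.** There is a constant $c_0>0$ such that the following holds for large $n$ and $d+1\le c_0n$. Any one-pass algorithm that, with probability $1-1/n$, outputs a number $\hat\ell$ with $\hat\ell\le L_n\le(1+\varepsilon)\hat\ell$ uses

$$\Omega\Bigl(\frac{d+1}{\varepsilon}\,\log(1+\rho)\,\log\bigl(\sigma(1+\rho)\bigr)\Bigr)$$

bits.

The two space bounds match for every $\varepsilon$ if $\sigma\ge n^{\Omega(1)}$. They match for every alphabet if $(d+1)/\varepsilon\le n^{1-\Omega(1)}$. In particular, the case $d=0$ closes the gap in [GMSU] described above.

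**Theorem 3.** Each of the following can be done in one pass, with $O(\tau)$ worst-case time per symbol and error probability $n^{-\gamma}$.

1. For $d<E\le c_0n$, approximate $L_t$ within additive error $E$ using $O(\frac{(d+1)n}{E}\log n)$ bits. Conversely, success probability $1-1/n$ requires $\Omega(\frac{(d+1)n}{E}\log\frac{\sigma E}{d+1})$ bits.
2. Compute every $L_t$ exactly using $O(n)$ words.
3. Compute $\min\{H(1,t),d+1\}$ for every $t$ using $O((d+1)\log n)$ bits.

For $d\ge\log^5 n$, part 3 improves the time of [BKS, Theorem 3.2] in the same space. Part 2 improves on the classical offline $O(nd)$ method for finding a longest near-palindrome. Amir, Butman, Itzhaki and Sokol [ABIS] recently studied the more general offline problem of finding the maximal near-palindrome at every centre. They obtain time $\tilde O(n^{7/4})$ for exact answers and $\tilde O(nd^{2/3}/\varepsilon)$ for approximate ones.

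Our lower bounds do not rely on those of [GSZ]. The hard distributions in its arXiv version consist of pairs of binary strings at distance $d$ or $d+1$, and a parity bit distinguishes these two cases. Section 6 therefore also supplies independent proofs of those bounds, in the parameter ranges above.

### Approach

We test about $d$ intervals with a common endpoint at once. A cheap filter discards those that are far from palindromic. If one interval survives, we decode its sketch. If two survive, the string is almost periodic. We then recover its deviations from periodicity from the sketches and evaluate all survivors by convolution.

Batching delays the answer, which is harmless when the answer is long. For short answers, a hierarchy of tables removes the delay.

## 2. Tools

We use a word RAM with $\Theta(\log n)$-bit words. As usual, vectors of length $m$ with $O(\log n)$-bit entries are convolved in $O(m\log 2m)$ time and $O(m)$ words. Input-independent initialisation, such as choosing primes, is not charged to the update time.

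Let $B$ be the least power of two greater than $d$, and write $\bar H=\min\{H,d+1\}$.

### 2.1 Sketches

**Fact 4** ([CKP, Section 2]; see also [BKS, Fact 3.1]). For a threshold $K$, strings of length at most $n$ have randomised sketches of $O(K)$ words. The following operations use $O(K)$ words.

- The sketch of a string of length at most $K$ can be built in $O(K\log^2n)$ time.
- From the sketches of any two of $U$, $V$, $UV$, the third can be computed in $O(K\log n)$ time.
- From the sketches of two strings of equal length, one can decide in $O(K\log^3n)$ time whether their Hamming distance is at most $K$. If it is, one obtains all mismatch positions and both symbols at each. This *decoding* errs with probability $n^{-c}$, for any chosen constant $c$.

We take $K=32B$, raising the length bound to $64n$ if necessary.

### 2.2 A filter

The next lemma adapts to reflections the residue sampling of Chan, Golan, Kociumaka, Kopelowitz and Porat [CGKKP].

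**Lemma 5.** Let $d\ge\log^5n$. There is a randomised summary $\Phi(t)$ of $S[1..t]$ that occupies $O(B)$ words and is updated in place in $O(\log^2n)$ time per symbol. There is also an $O(\log^2n)$-time test on $\Phi(i-1)$ and $\Phi(j)$. With probability $1-n^{-c}$, for any chosen constant $c$, the test accepts every interval with $H(i,j)\le B$ and rejects every interval with $H(i,j)>16B$.

*Proof.* The range $[Q,2Q]$ contains $\Omega(Q/\log Q)$ primes. A positive integer below $n$ has at most $\log n/\log Q$ prime factors in that range. So we can fix $Q=\Theta(B\log n)$ such that any two distinct positions are congruent modulo a random prime $q\in[Q,2Q]$ with probability at most $1/(32B)$.

A *trial* consists of such a prime $q$ and a uniform $u\in\mathbb Z_q$. Let $w=\lceil\sqrt q\rceil$. For an interval $[i,j]$, put $s=i+j$, write $s\bmod q=e+fw$ with $0\le e<w$, and set $a=u+e \bmod q$. Given $q$, the residue $a$ is uniform. The trial *fires* if some $x\in[i,j]$ with $x\equiv a\pmod q$ has $S[x]\ne S[s-x]$.

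If $H(i,j)\le B$, the trial fires with probability at most $B/Q$. If $H(i,j)>16B$, fix $16B$ mismatch positions. By Bonferroni's inequality, the trial fires with probability at least

$$\frac{16B}{2Q}-\binom{16B}{2}\frac1{32B}\cdot\frac1Q\ \ge\ \frac{4B}{Q}.$$

Run $R=\Theta((Q/B)\log n)=\Theta(\log^2n)$ independent trials, and accept if at most $2RB/Q$ of them fire. Chernoff bounds and a union bound over all intervals give the required guarantee.

It remains to detect firing. Take a prime field of sufficiently large polynomial size, exceeding $\sigma$, and a random nonzero element $\xi$. Define

$$\phi^\pm_a(t)=\sum_{x\le t,\ x\equiv a\ (q)}S[x]\,\xi^{\pm x}.$$

For each trial, $\Phi(t)$ stores $\phi^+_{u+e}(t)$ for $0\le e<w$, and $\phi^-_{fw-u}(t)$ for $0\le fw<q$. Since $s-a\equiv fw-u$, we can evaluate

$$\bigl(\phi_a^+(j)-\phi_a^+(i-1)\bigr)-\xi^s\bigl(\phi_{s-a}^-(j)-\phi_{s-a}^-(i-1)\bigr)=\sum_{x\in[i,j],\ x\equiv a}(S[x]-S[s-x])\,\xi^x.$$

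The right side is a polynomial in $\xi$ of degree at most $n$. It is a nonzero polynomial exactly when the trial fires. With high probability, $\xi$ is not a root of any of the at most $n^2R$ nonzero polynomials that arise.

Each symbol changes at most two counters per trial. The space is $O(R\sqrt Q)=O(\sqrt B\log^{5/2}n)=O(B)$ words. ∎

### 2.3 Ordered convolution

The next lemma adds an order constraint to Abrahamson's method of treating frequent and rare symbols separately [A].

**Lemma 6.** Two lists contain $O(m)$ items in total. Each item has a colour, a key and an integer weight, all of $O(\log n)$ bits, and a label in $\mathbb Z_p$, where $p=O(m)$. Call a pair $(a,b)$, with $a$ from the first list and $b$ from the second, *valid* if the colours agree and $\mathrm{key}(a)\le\mathrm{key}(b)$.

In $O(m\sqrt{m\log 2m})$ time and $O(m)$ words, one can compute, for all $r\in\mathbb Z_p$, the sum of $\mathrm{weight}(a)\,\mathrm{weight}(b)$ over valid pairs whose labels add to $r$.

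*Proof.* Sort the items of each colour by key, putting first-list items first on ties. In each resulting sequence, the valid pairs are those in which a first-list item precedes a second-list item.

Let $\theta=\lceil\sqrt{m\log2m}\rceil$. For a sequence of length at most $\theta$, enumerate all pairs. Split a longer sequence into halves. One cyclic convolution of length $p$ accounts for the first-list items of the left half against the second-list items of the right half. Then recurse on both halves.

Enumeration costs $O(m\theta)$ in total. Every piece created by a split has at least $\theta/2$ items, so there are $O(m/\theta)$ splits, each costing $O(m\log2m)$. All results are added into one array. ∎

### 2.4 Records and jobs

A *block* is an interval $(c,c+B]$ with $B\mid c$. Its *record* consists of:

- its $B$ symbols;
- the sketches of $S[1..c]$ and of its reverse;
- the summary $\Phi(c)$, if $d\ge\log^5n$.

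A record takes $O(B)$ words. It yields the sketches and summary of any prefix ending in $[c,c+B]$ in $O(B\log^2n)$ time. Hence the records of the blocks containing $i$ and $j$ yield the sketches of $S[i..j]$ and of its reverse in $O(B\log^2n)$ time.

Whenever a block ends, we start a *block job*, whose work is spread evenly over the next $B$ steps. The job first builds the block's record from the preceding record, and then does the work described in later sections. Each block job will cost $O(B\tau)$, which is $O(\tau)$ per step. The latest record and the last $O(B)$ symbols are always kept.

From now on we assume that all filter tests and decodings are correct. To justify this, fix filter randomness for which Lemma 5 holds, and note that the sketches use independent randomness. The error-free execution then makes a fixed sequence of polynomially many decodings. The real execution departs from it only if one of these fails, so a union bound applies. We abort any execution that exceeds its resource bounds.

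## 3. Testing many intervals at once

A *fan* is a set of at most $B$ nonempty intervals that have consecutive lengths and share their left endpoint or their right endpoint. Its *support* consists of the first $B$ and the last $B$ positions of its longest interval. All endpoints of the fan lie in its support.

**Lemma 7.** Given the records of the blocks meeting the support of a fan, one can compute $\bar H$ for all its intervals in $O(B\tau)$ time and $O(B)$ words.

*Proof.* If $d<\log^5n$, decode each interval against its reverse. This costs $O(B^2\log^3n)=O(B\tau)$.

Otherwise, apply Lemma 5 to each interval, advancing $\Phi$ along the varying endpoint. This costs $O(B\log^2n)$. Rejected intervals have $\bar H=d+1$. If at most one interval survives, decode it and stop.

Suppose that at least two survive. Let $X[0..N-1]$ be the longest survivor, read starting from the common endpoint. All survivors are prefixes of $X$. Let the shortest have length $N-p$, so that $1\le p<B$.

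*Step 1: $X$ is almost periodic.* For $0\le x<N-p$, put $y=N-p-1-x$. If $X[x]\ne X[x+p]$, then $X[x]\ne X[y]$ or $X[y]\ne X[N-1-y]$. The first is a mismatch of the shortest survivor, and the second is a mismatch of the longest. Each survivor has at most $16B$ mismatches. Hence $X[0..N-p-1]$ and $X[p..N-1]$ differ in at most $32B$ positions.

The endpoints of these two strings lie in the support. So one decoding finds all positions where they differ, together with the symbols there.

*Step 2: a sparse representation.* For each symbol $\alpha$, put

$$X_\alpha(z)=\sum_{x:\,X[x]=\alpha}z^x,\qquad D_\alpha(z)=(1-z^p)X_\alpha(z).$$

The coefficient $D_\alpha[x]$ can be nonzero only if $x<p$, or $x\ge N$, or $X[x]\ne X[x-p]$. Over all $\alpha$, there are at most $2p+64B$ nonzero coefficients. We obtain them from Step 1 and from the first and last $p$ symbols of $X$, which lie in the support.

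*Step 3: counting matches.* The prefix $X[0..e]$ has $e+1-C_e$ mismatches with its reverse, where $C_e=[z^e]\sum_\alpha X_\alpha(z)^2$. Since $(1-z^p)^{-2}=\sum_{r\ge0}(r+1)z^{rp}$,

$$C_e=\frac1p\sum_\alpha\ \sum_{\substack{x+y\equiv e\ (p)\\ x+y\le e}}D_\alpha[x]\,D_\alpha[y]\,(e+p-x-y).$$

We need $C_e$ only for $N-1-p\le e\le N-1$. In this range, the condition $x+y\le e$ can be replaced by $x+y\le N-1$. Indeed, any additional term has $x+y=e+p$ and so contributes zero. By symmetry in $x$ and $y$,

$$C_e=\frac{(e+p)\,\Gamma_0(e)-2\,\Gamma_1(e)}{p},\qquad \Gamma_h(e)=\sum_\alpha\ \sum_{\substack{x+y\equiv e\ (p)\\ x\le N-1-y}}x^h\,D_\alpha[x]\,D_\alpha[y].$$

Each of $\Gamma_0$ and $\Gamma_1$ is an instance of Lemma 6 with $m=B$. The colour is $\alpha$, the keys are $x$ and $N-1-y$, and the labels are $x$ and $y$ modulo $p$.

The total time is $O(B\sqrt{B\log B}+B\log^3n)=O(B\tau)$. ∎

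## 4. Exact answers without delay

We remove the delay with a dyadic schedule, as in online multiplication [FS]. The additional difficulty here is that the queried intervals are chosen adaptively. We can still precompute them because their centres move slowly.

**Lemma 8.** Let $\lambda_0=0$. Suppose that at the end of each step $t$ a number $\lambda_t\le t$ is chosen, with $\lambda_t-\lambda_{t-1}\in\{0,1,2\}$. Then at step $t$ one can compute $\bar H$ for the suffixes of $S[1..t]$ of lengths $\lambda_{t-1}+1$ and $\lambda_{t-1}+2$, the latter if it exists.

This takes $O(\tau)$ worst-case time per step and $O(B)$ words of working space. At step $t$, it accesses only symbols and records within distance $O(B)$ of $t$ or of $t-\lambda_{t-1}$.

*Proof.* Put $\pi_t=2t-\lambda_t$. Then $\pi_t\ge t$ and $0\le\pi_t-\pi_{t-1}\le2$. For $s>t$, put $F(s,t)=\bar H(s-t,t)$. The requested values are $F(s,t)$ for $s=\pi_{t-1}+2$ and $s=\pi_{t-1}+1$.

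For $0\le b'\le b<s$, we have

$$F(s,b)=\min\Bigl\{d+1,\ F(s,b')+2\,\bigl|\{y\in(b',b]: s-y<y,\ S[s-y]\ne S[y]\}\bigr|\Bigr\},\tag{1}$$

and $F(s,0)=0$.

For each $m\in\{1,2,4,\dots,B\}$ and each positive multiple $b$ of $m$, we compute the table

$$A_{m,b}=\bigl(F(s,b):\ \pi_b<s\le\pi_b+6m\bigr)$$

during steps $b+1,\dots,b+m$. Within each step, this background work is done before the queries. The queries at step $t$ are then answered from $A_{1,t-1}$ (or from $F(s,0)=0$ if $t=1$), using (1) and one symbol comparison each.

*Tables with $m=B$.* The intervals $[s-b,b]$ share their right endpoint, and their left endpoints run through $(b-\lambda_b,\ b-\lambda_b+6B]$. The nonempty ones form at most six fans. The block job evaluates them by Lemma 7.

*Tables with $m<B$.* Let $b'$ be whichever of $b-2m$ and $b-3m$ is a multiple of $2m$. If $b'\le0$, use $b'=0$ instead. Otherwise, $A_{2m,b'}$ is finished by step $b'+2m\le b$. It covers every $s$ that we need, because

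$$\pi_{b'}\le\pi_b\quad\text{and}\quad\pi_b+6m\le\pi_{b'}+12m.$$

It remains to compute the counts in (1). Every relevant position $x=s-y$ lies in

$$I=(b-\lambda_b,\ b-\lambda_b+9m]\cap[1,b].$$

Apply Lemma 6 to the positions $x\in I$, with key $x+1$, and the positions $y\in(b',b]$, with key $y$. Use symbols as colours, unit weights, and positions modulo $12m$ as labels.

All sums $x+y$ and all required values of $s$ lie in $(\pi_b-3m,\ \pi_b+9m]$. So congruence modulo $12m$ implies equality, and we obtain the number of matching pairs for each $s$. A second call with a single colour counts all pairs. Subtracting gives the counts in (1).

A level $m<B$ thus costs $O(\sqrt{m\log2m})$ time per step, and these costs sum to $O(\sqrt{B\log 2B})=O(\tau)$. The table $A_{2m,b'}$ is not needed after step $b'+4m$. Hence each level holds $O(1)$ tables, and the total space is $O(B)$ words. The claim about accesses holds because $t-\lambda_t$ changes by at most one per step. ∎

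**Corollary 9.** For any $W\ge 1$, one can maintain a longest near-palindrome exactly, up to and including the first step at which $L_t\ge W$. This takes $O(\tau)$ time per step and $O(\min\{W,n\}+B)$ words.

*Proof.* If $L_t>L_{t-1}$, then a longest near-palindrome ends at $t$. Removing its endpoints shows that $L_t\le L_{t-1}+2$. So Lemma 8 applies with $\lambda_t=L_t$, and its two queries determine $L_t$. It suffices to keep the records covering the last $W+O(B)$ positions. ∎

Taking $W=n$ proves Theorem 3(2). For Theorem 3(3), apply Lemma 8 with $\lambda_t=t$. Only the first $O(1)$ and the latest $O(1)$ records are then accessed.

## 5. Long near-palindromes

We use geometrically spaced checkpoints, as in [BEMS, GMSU], arranged so that four fans per block suffice.

Let $g:\mathbb N\to\{B,2B,4B,\dots\}$ be nondecreasing, and set $\ell_0=0$. For each positive multiple $T$ of $B$, the job for the block ending at $T$ does the following.

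> Let $\ell=\ell_{T-B}$. For each multiple $c\ge0$ of $g(\ell)$ with $\ell<T-c\le\ell+4g(\ell)$, evaluate the fan $\{[c+1,t]:T-B<t\le T\}$. Let $\ell_T$ be the maximum of $\ell$ and the lengths of the near-palindromes found, and remember an interval attaining it.

There are at most four such $c$. Each needs only the records of $(c,c+B]$ and $(T-B,T]$. By Lemma 7, the job costs $O(B\tau)$.

**Lemma 10.** At every step $t$, the value $\ell$ produced by the latest finished job (initially $0$) satisfies $L_t\le\ell+6g(\ell)$.

*Proof.* Fix a near-palindrome $[i,j]$. Put $s=i+j$ and $\mu(v)=2v-s+1$. When $\mu(v)>0$, it is the length of the concentric interval $[s-v,v]$. We claim that

$$\mu(T)\le\ell_T+2g(\ell_T)\quad\text{for every multiple } T \text{ of } B \text{ with } 0\le T\le j.\tag{2}$$

This holds for $T=0$. Suppose it first fails at $T$, and put $G=g(\ell_T)$. Choose $v\in(T-G,T]$ such that $c=s-v-1$ is a multiple of $G$. Then

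$$v-c=\mu(v)>\mu(T)-2G>\ell_T.$$

So $[c+1,v]$ is nonempty and concentric with $[i,j]$. It lies inside $[i,j]$ because $v\le j$. Hence it is a near-palindrome, and $c\ge0$.

Let $U\le T$ be the end of the block containing $v$, and put $\ell'=\ell_{U-B}$. The number $g(\ell')$ divides $G$, so it divides $c$. Also $U-c\ge\mu(v)>\ell'$. Finally, (2) holds at $U-B$, which gives

$$U-c\le\mu(U)=\mu(U-B)+2B\le\ell'+4g(\ell').$$

Thus the job at $U$ finds $[c+1,v]$, and $\ell_T\ge\mu(v)$. This contradiction proves (2).

Now let $[i,j]$ attain $L_t$. The latest finished job belongs to a boundary $T>t-2B$, where $T=0$ if no job has finished. Put $T'=\min\{T,B\lfloor j/B\rfloor\}$, so that $T'>j-2B$. By (2) and monotonicity,

$$L_t=\mu(j)<\mu(T')+4B\le\ell_T+6g(\ell_T).\qquad∎$$

### Proof of Theorem 1

If $\rho\le1$, use Corollary 9 with $W=n$. Its $O(n)$ words are within the claimed bound, since $\log_2(1+\rho)\ge\rho$.

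Now let $\rho>1$. Run Corollary 9 with $W=\lceil6B/\varepsilon\rceil$, keeping its final answer when it stops. In parallel, run the checkpoint algorithm with

$$g(\ell)=\text{the largest power of two not exceeding }\max\{B,\ \varepsilon\ell/6\}.$$

Output the longer of the two answers, and call its length $\hat\ell$.

*Approximation.* If $L_t<W$, the answer is exact. Otherwise $\hat\ell\ge W$, so $6B\le\varepsilon\hat\ell$. Lemma 10 then gives

$$L_t\le\ell+\max\{6B,\varepsilon\ell\}\le(1+\varepsilon)\hat\ell.$$

*Space.* If $g(\ell)=G$, then $\ell<12G/\varepsilon$. So every checkpoint used with this spacing satisfies $T-c<16G/\varepsilon$. For each possible $G$, keep a cyclic array holding the records of the latest $\lceil16/\varepsilon\rceil$ blocks $(c,c+B]$ with $G\mid c$.

Since $B\le G\le\max\{B,\varepsilon n/6\}$, there are $O(\log(1+\rho))$ arrays, each of $O(B/\varepsilon)$ words. Corollary 9 adds $O(B/\varepsilon)$ words.

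*Time.* Copying a new record into the arrays costs $O(B\log n)$ per block job. All other work has already been bounded by $O(\tau)$ per step.

*Mismatches.* Also retain the $O(1)$ records containing the endpoints of the two current answers. On request, build the sketches of the answer and of its reverse, using the buffered symbols if an endpoint is too recent to have a record. One decoding lists the mismatches. ∎

For the upper bound in Theorem 3(1), suppose first that $E\ge6B$. Let $g$ be constant, equal to the largest power of two not exceeding $E/6$. Keep the $O(n/E)$ records at multiples of $g$, and apply Lemma 10. If $E<6B$, use the exact algorithm, whose $O(n)$ words are within the bound.

## 6. Lower bounds

We hide data at many scales in the first half of the stream. Different second halves then let us read the data back, one scale at a time. Padding at geometrically growing scales appears in [GMSU]. The decoding is in the spirit of augmented indexing over large domains [JW].

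We first construct a background string that rules out near-palindromes at unwanted centres.

**Lemma 11.** For large $n$, there is a binary palindrome $Z$ of length $n$ with the following property. Every interval $[i,j]$ of length $L\ge\sqrt n$ with $i+j\ne n+1$ has $H(i,j)\ge L/16$ in $Z$.

*Proof.* Choose one independent uniform bit for each set $\{x,n+1-x\}$. Fix such an interval. Each of its $\lfloor L/2\rfloor$ mirrored pairs compares two distinct random bits, and each bit occurs in at most two pairs. We can therefore greedily select at least $\lfloor L/2\rfloor/3\ge L/8$ pairs that share no bit.

The selected pairs mismatch independently with probability $1/2$. By Hoeffding's inequality, at least a quarter of them mismatch, except with probability $e^{-L/64}$. Each mismatching pair contributes $2$ to $H$. Since $n^2e^{-\sqrt n/64}<1$ for large $n$, a suitable $Z$ exists. ∎

Put $k=\lfloor d/2\rfloor$ and $N=\lfloor n/2\rfloor$.

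**Lemma 12.** Let $w\ge64$ be an integer, and put $D=(k+1)w$. Let $M\ge1$, and let $r_0<\dots<r_M\le N$ be integers with

$$r_0\ge\max\{\sqrt n,\ 160(d+1)\},\qquad r_i>r_{i-1}+D.$$

Suppose that a one-pass algorithm outputs, with probability $1-1/n$, a number in an interval $J(L_n)$. Suppose also that, for every $i$, the intervals $J(L)$ and $J(L')$ are disjoint whenever $L\le2(r_{i-1}+D)$ and $L'\ge2r_i$. Then the algorithm uses $\Omega(M(k+1)\log(w\sigma))$ bits.

*Proof.* For $1\le i\le M$, call $(r_{i-1},\ r_{i-1}+D]$ *zone $i$*, and divide it into $k+1$ *cells* of length $w$. Call a vector in $\mathbb Z_\sigma^N$ *sparse* if it vanishes outside the zones and has at most one nonzero entry in each cell.

For sparse $U$ and $V$, form the stream $S(U,V)$ from $Z$ as follows. For each $h\in[1,N]$, add $U[h]$ at position $N+1-h$ and add $V[h]$ at the mirror position $n-N+h$, modulo $\sigma$. The first $N$ symbols depend only on $U$.

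*Off-centre intervals.* The cells correspond to disjoint intervals of length $w$ in the stream. So an interval of length $L$ contains at most $L/w+2$ modified symbols, each of which changes $H$ by at most $2$. By Lemma 11, an off-centre interval of length $L\ge r_0$ has

$$H\ge\frac L{16}-2\Bigl(\frac Lw+2\Bigr)\ge\frac L{32}-4>d.$$

Thus all off-centre near-palindromes are shorter than $r_0$.

*Central intervals.* The central interval of length $2h+(n\bmod2)$ has $H$ equal to twice the Hamming distance between $U[1..h]$ and $V[1..h]$.

*Queries.* Let $\mathcal U$ be the set of sparse vectors with exactly one nonzero entry in each cell. Then

$$|\mathcal U|=(w(\sigma-1))^{M(k+1)}.$$

Fix $U\in\mathcal U$, a position $h$ in zone $i$, and a symbol $a\ne0$. Let $V$ agree with $U$ on zones $1,\dots,i-1$, have $V[h]=a$, and vanish elsewhere.

- If $U[h]=a$, then $U$ and $V$ differ in exactly $k$ positions of $[1,r_i]$. Since $2k\le d$, we get $L_n\ge2r_i$.
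- If $U[h]\ne a$, they differ in at least $k+1$ positions of $[1,r_{i-1}+D]$. Since $2k+2>d$, and off-centre near-palindromes are short, we get $L_n\le2(r_{i-1}+D)$.

So a correct output on $S(U,V)$ reveals whether $U[h]=a$. For each $U$, there are at most $n\sigma$ such query streams.

*Counting.* Suppose the algorithm uses $b$ bits. Run an odd number $\kappa$ of independent copies and output the median. The error probability is at most $2^\kappa n^{-\kappa/2}$. Since $\sigma\le n^{O(1)}$, a constant $\kappa$ makes this at most $1/(2n\sigma)$.

Hence, for each $U$, all its query streams are answered correctly with probability at least $1/2$. By averaging, we can fix the random bits used at every step so that this happens for at least half of all $U\in\mathcal U$.

Any such $U$ is determined by the memory state after $N$ symbols. Indeed, once zones $1,\dots,i-1$ are known, we can form the second half of every query stream for zone $i$. Running the algorithm on each of them from the saved state reveals zone $i$. Therefore $\kappa b\ge\log_2|\mathcal U|-1$. ∎

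### Proof of Theorem 2

Let $\rho_0$ be a sufficiently large constant, and take $c_0\le1/\rho_0$. First suppose that $\rho\ge\rho_0$. Set

$$w=\lfloor\sqrt\rho\rfloor,\qquad r_0=\lceil n/\sqrt\rho\,\rceil,\qquad r_i=\lceil(1+4\varepsilon)r_{i-1}\rceil,$$

and let $M$ be maximal with $r_M\le N$.

Since $\rho\le n$, we have $r_0\ge\sqrt n$. Also

$$r_0\ge\varepsilon r_0\ge(d+1)\sqrt\rho\ge\max\{D,\ 160(d+1)\}.$$

It follows that

$$(1+\varepsilon)(r_{i-1}+D)\le(1+\varepsilon)^2r_{i-1}<r_i.$$

So Lemma 12 applies with $J(L)=[L/(1+\varepsilon),\ L]$.

Because $\varepsilon r_0\ge1$, we have $r_i\le(1+5\varepsilon)r_{i-1}$. Together with $N/r_0\ge\sqrt\rho/6$, this gives $M=\Omega(\varepsilon^{-1}\log\rho)$. The lemma yields $\Omega(\frac{d+1}\varepsilon\log\rho\,\log(\sigma\rho))$ bits, as required.

If $\rho<\rho_0$, the algorithm is also valid for the larger error $\varepsilon'=\rho_0(d+1)/n\le1$. The first case then gives $\Omega(n\log\sigma)$ bits. This suffices, because the claimed bound is $O(n\log\sigma)$ when $\rho<\rho_0$. ∎

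### The lower bound in Theorem 3(1)

Let $E'=64E$. An algorithm with additive error $E$ also has additive error $E'$. Take

$$w=\lfloor E'/(d+1)\rfloor\ge64,\qquad r_i=\lceil n/4\rceil+2iE',\qquad J(L)=[L-E',\ L].$$

Then $D\le E'$, so $2r_i-E'>2(r_{i-1}+D)$. If $c_0$ is small enough, the remaining hypotheses of Lemma 12 hold with $M=\Omega(n/E)$. The lemma gives $\Omega(\frac{(d+1)n}{E}\log\frac{\sigma E}{d+1})$ bits. ∎

## 7. What remains open

We do not prove that the update time is optimal. Up to logarithmic factors, it matches the time of [CKP] for streaming pattern matching with $d$ mismatches. The space bounds can still differ by a factor of up to $O(\log n)$ when both $\sigma$ and $1+\rho$ are $n^{o(1)}$. Finally, the lower bounds concern error probability $1/n$, as in [GSZ] and [GMSU]. We do not determine the optimal space for constant error probability.
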